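\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}

\title{Thomassen's spanning bipartite subgraph conjecture\\
holds with three colours, and with two colours\\
in graphs without large induced stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen conjectured in 1989 that for some function $f$, every $f(k)$-connected graph has a spanning bipartite $k$-connected subgraph. For $k\ge3$, the known bounds require the connectivity to grow with the number of vertices. We prove two theorems that do not. First, every $8k^3$-connected graph has a spanning $k$-connected subgraph that becomes bipartite when a small independent set is deleted. In particular, the conjecture is true with ``3-colourable'' in place of ``bipartite''. Second, the conjecture itself is true for graphs with no induced $K_{1,r}$, where connectivity $O(k\log(kr))$ suffices. This covers claw-free graphs, vertex-transitive graphs, and all $K$-connected graphs of maximum degree at most $2^{cK/k}$. We also show that toughness $O(k\log k)$ forces a spanning bipartite $k$-connected subgraph.
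\end{abstract}

\section{Introduction}

All graphs are finite and simple. A basic step in parity problems for highly connected graphs is to find a highly connected \emph{bipartite} subgraph, since the parity of a path in it is determined by its ends. The parity linkage theorems of Kawarabayashi and Reed \cite{KR} and of Joos \cite{Joos}, and Joos's Erd\H os--P\'osa theorem for odd cycles through prescribed vertices, rest on this step. They apply a theorem of Mader to a maximum cut, which gives a subgraph that may be tiny. The underlying structural question is whether the subgraph can be chosen to span.

\begin{conjecture}[Thomassen \cite{Tho}]
For every $k$ there is $f(k)$ such that every $f(k)$-connected graph has a spanning bipartite $k$-connected subgraph.
\end{conjecture}

\paragraph{Previous results.}
The analogue for edge-connectivity follows by taking a maximum cut. The conjecture is known for $k\le2$; see \cite{Yus}. For general $k$ and $n$-vertex graphs, the following connectivities are known to suffice:
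\begin{itemize}
\item $10^{10}k^3\log n$, by Delcourt and Ferber \cite{DF};
\item $22k^2\log_2 n$, by Yuster \cite{Yus};
\item $6(k-1)\log_2\frac{n}{k-1}$, by Gutin, Hao and Zhou \cite{GHZ}.
\end{itemize}
Christoph, Hunter and Sudakov \cite{CHS} proved that a $K$-connected graph with $K=\omega(\log n)$ has a spanning bipartite $\Omega(K)$-connected subgraph. For fixed $k$, all four results need connectivity at least of order $\log n$.

It is natural to allow more colours. Bang-Jensen, Havet, Kriesell and Yeo \cite{BHKY} studied this for edge-connectivity and digraphs, and Yuster \cite{Yus} for connectivity linear in $n$. For arbitrary $n$, the classical bound is $k+1$ colours, because minimally $k$-connected graphs are $(k+1)$-colourable by Mader's work \cite{MadCycle}. In Section~\ref{sec:three} we note that Mader's cycle theorem also quickly gives four colours for $2k$-connected graphs.

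\paragraph{New results.}
Our first theorem applies to all graphs and misses the conjecture by one small colour class.

\begin{theorem}\label{thm:three}
Let $k\ge2$, and let $G$ be an $8k^3$-connected graph with $n$ vertices and minimum degree $\delta$. Then $G$ has a spanning $k$-connected subgraph with a proper $3$-colouring in which one colour is used at most $2k^2n/\delta$ times.
\end{theorem}

Our second theorem gives two colours. A graph $G$ is \emph{$t$-tough} if $|S|\ge tc$ whenever $G-S$ has $c\ge2$ components.

\begin{theorem}\label{thm:two}
Let $k,r\ge2$. A graph $G$ has a spanning bipartite $k$-connected subgraph if either of the following holds.
\begin{enumerate}
\item[(a)] $G$ has no induced $K_{1,r}$ and has connectivity at least $10^5k\ln(kr)$.
\item[(b)] $G$ is $t$-tough and has more than $t$ vertices, where $t=10^5k\ln k$.
\end{enumerate}
\end{theorem}

Thus Thomassen's conjecture holds in every class that excludes an induced star, for example claw-free graphs. The bound in (a) is optimal up to a factor $O(\log(kr))$, since connectivity $k$ is necessary. Taking $r=\Delta+1$ gives the following.

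\begin{corollary}\label{cor:degree}
There is an absolute constant $c>0$ such that every $K$-connected graph of maximum degree $\Delta\ge2$ has a spanning bipartite subgraph of connectivity at least $\lfloor cK/\ln\Delta\rfloor$.
\end{corollary}

In particular, the conjecture holds with $f(k)=O(k\log k)$ for graphs that are $d$-regular and $d$-connected for some $d$. It also holds with this bound for vertex-transitive graphs, because a connected vertex-transitive graph of degree $d$ has connectivity at least $2d/3$ \cite{Wat}.

To our knowledge, Theorems~\ref{thm:three} and~\ref{thm:two} were not previously known with any bounds independent of $n$. We do not settle the conjecture for two colours in arbitrary graphs.

\paragraph{Tools.}
Besides the theorems of K\"onig and Tur\'an, max-flow min-cut, Hoeffding's inequality and the Lov\'asz local lemma, we use three published results.
\begin{description}
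\item[(M1)] (Mader \cite{MadSub}) A graph of average degree at least $4s$ has an $s$-connected subgraph.
\item[(M2)] (Mader \cite{MadCycle}) Let $C$ be a cycle in a $k$-connected graph $H$. If $H-e$ fails to be $k$-connected for every $e\in E(C)$, then some vertex of $C$ has degree $k$ in $H$.
\item[(U)] (Matroid union; see \cite[Chapter 42]{Sch}) Let $\rho_1,\dots,\rho_s$ be the rank functions of matroids on $V$, and let $a$ be a positive integer. One can choose a base of each matroid, using each element at most $a$ times, if
\[
\sum_i\bigl(\rho_i(V)-\rho_i(V\setminus T)\bigr)\le a|T|\qquad\text{for all }T\subseteq V.
\]
This is the theorem on disjoint bases, applied after replacing each element by $a$ parallel copies.
\end{description}

\section{Three colours}\label{sec:three}

Write $V=V(G)$ and let $H_0$ be the spanning bipartite subgraph formed by a maximum cut. Every vertex keeps at least half of its degree in $H_0$.

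If $G$ is $2k$-connected, add to $H_0$ a minimal set of edges that makes it $k$-connected. By (M2) these edges form a forest, so the result is $4$-colourable. This way of using (M2) is familiar from Cheriyan and Thurimella \cite{CT}. However, a bipartite graph plus a forest need not be $3$-colourable. To save a colour, we find a set $Y$ such that all the added edges can be taken to start in $Y$, while every vertex keeps $k-1$ of its $H_0$-neighbours outside $Y$. An exchange lemma then lets us discard all but a forest of the edges inside $Y$.

Let $G$ be as in Theorem~\ref{thm:three}. Then $H_0$ has minimum degree at least $\delta/2\ge4k^3$. By (M1) there is $R\subseteq V$ such that $H_0[R]$ is $k^3$-connected. In particular, $|R|>k^3$.

\subsection{Connectivity towards $R$}

For a digraph $D$ on $V$ and $X\subseteq V$, let $N_D(X)$ be the set of vertices outside $X$ that receive an arc from $X$. Put $N_D[X]=X\cup N_D(X)$. Call $D$ \emph{$j$-good} if
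\[
|N_D(X)|\ge j\qquad\text{for every nonempty }X\subseteq V\setminus R,
\]
and call such a set $X$ \emph{$j$-tight} if equality holds.

We have $N_D[X\cup X']=N_D[X]\cup N_D[X']$ and $N_D[X\cap X']\subseteq N_D[X]\cap N_D[X']$. Hence
\[
|N_D(X\cup X')|+|N_D(X\cap X')|\le |N_D(X)|+|N_D(X')|.
\]
It follows that
\begin{equation}\label{eq:uncross}
\text{in a $j$-good digraph, the union of two intersecting $j$-tight sets is $j$-tight.}
\end{equation}

The next lemma says that all but one of the $k$ arcs that a vertex needs can be prescribed arbitrarily.

\begin{lemma}\label{lem:exchange}
Let $D$ be $k$-good, let $y\in V\setminus R$, and let $W$ be any set of $k-1$ out-neighbours of $y$. Then $y$ has an out-neighbour $z$ such that $D$ remains $k$-good after deleting all arcs leaving $y$ except those to $W\cup\{z\}$.
\end{lemma}

\begin{proof}
Obtain $D'$ by deleting all arcs leaving $y$ except those to $W$. Let $X\subseteq V\setminus R$ be nonempty. If $y\notin X$, then $|N_{D'}(X)|\ge k$. If $X=\{y\}$, then $|N_{D'}(X)|=k-1$. Otherwise $X\setminus\{y\}$ is nonempty and
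\[
N_D(X\setminus\{y\})\subseteq N_{D'}(X)\cup\{y\},
\]
so $|N_{D'}(X)|\ge k-1$.

Thus $D'$ is $(k-1)$-good and all its $(k-1)$-tight sets contain $y$. By \eqref{eq:uncross}, their union $X^*$ is $(k-1)$-tight. Since $D$ is $k$-good, it has an arc $yz$ with $z\notin N_{D'}[X^*]$. Every $(k-1)$-tight set $X$ satisfies $y\in X$ and $N_{D'}[X]\subseteq N_{D'}[X^*]$. So adding $yz$ to $D'$ gives every such set a new out-neighbour.
\end{proof}

\subsection{Choosing the set $Y$}

For $Y\subseteq V\setminus R$, let $D(Y)$ be the digraph consisting of both orientations of every edge of $H_0$, together with all arcs $yz$ such that $y\in Y$ and $yz\in E(G)$.

\begin{lemma}\label{lem:Y}
There is $Y\subseteq V\setminus R$ such that
\begin{enumerate}
\item[(i)] $D(Y)$ is $k$-good;
\item[(ii)] every vertex has at least $k-1$ neighbours in $H_0$ that lie outside $Y$;
\item[(iii)] $|Y|\le2k^2n/\delta$.
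\end{enumerate}
\end{lemma}

\begin{proof}
For each vertex $v$, fix a set $P(v)$ of $k^2$ of its neighbours in $H_0$. Start with $Y=\emptyset$ and perform stages $j=0,1,\dots,k-1$. At the start of stage $j$, the digraph $D(Y)$ is $j$-good. While it has a $j$-tight set, perform the following step.

Choose an inclusion-maximal $j$-tight set $X$, and put
\[
S=N_{D(Y)}(X),\qquad Z=S\cup\bigcup_{s\in S}P(s).
\]
Then $|Z|\le(k-1)(k^2+1)<k^3$. A vertex of $X$ has at least $4k^3$ neighbours in $H_0$, all in $X\cup S$, so $X\setminus Z\ne\emptyset$. Also $R\setminus Z\ne\emptyset$, and $G-Z$ is connected. Hence $G$ has an edge $yz$ with $y\in X\setminus Z$ and $z\notin X\cup Z$. As $z\notin N_{D(Y)}[X]$, we have $y\notin Y$. Add $y$ to $Y$, and record $X_y=X$, $S_y=S$ and $z_y=z$.

Each step enlarges $Y$, so the stage ends, and then $D(Y)$ is $(j+1)$-good. This proves (i).

Consider pairs $(v,y)$ with $y\in Y$ and $vy\in E(H_0)$. In each such pair, $v\in X_y\cup S_y$. Call the pair \emph{inner} if $v\in X_y$. We claim that
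\begin{equation}\label{eq:inner}
\text{for each $v$ there are at most $k(k+1)/2$ inner pairs $(v,y)$.}
\end{equation}
It suffices to show that stage $j$ contributes at most $j+1$ of them. Let $(v,y_1),\dots,(v,y_p)$ be the inner pairs from stage $j$, in order of creation. Write $X_i=X_{y_i}$, and let $D_i$ be the digraph just before $y_i$ is added.

Fix $i<p$. The digraph $D_i\subseteq D_p$ is $j$-good and $X_p$ is $j$-tight in $D_p$. So $X_p$ is $j$-tight in $D_i$, with the same out-neighbourhood. Both $X_i$ and $X_p$ contain $v$. By \eqref{eq:uncross} and the maximality of $X_i$, we get $X_p\subseteq X_i$. Therefore
\[
z_{y_i}\notin N_{D_i}[X_i]\supseteq N_{D_i}[X_p]=N_{D_p}[X_p].
\]
Since $D_p$ contains the arc $y_iz_{y_i}$, it follows that $y_i\notin X_p$. But $v\in X_p$ and $vy_i$ is an arc, so $y_i\in N_{D_p}(X_p)$. This holds for all $i<p$, so $p-1\le j$, proving \eqref{eq:inner}.

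If $y\in P(v)\cap Y$, then $v\notin S_y$ by the choice of $y$, so $(v,y)$ is inner. Thus
\[
|P(v)\setminus Y|\ge k^2-k(k+1)/2\ge k-1,
\]
which is (ii).

Finally, each $y\in Y$ is the second entry of at least $\delta/2-|S_y|\ge3\delta/8$ inner pairs. By \eqref{eq:inner} there are at most $3k^2n/4$ inner pairs. This gives (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

Take $Y$ from Lemma~\ref{lem:Y}. For each $y\in Y$, choose a set $W(y)$ of $k-1$ of its $H_0$-neighbours outside $Y$. Starting from $D(Y)$, apply Lemma~\ref{lem:exchange} to the vertices of $Y$ one at a time. We obtain a $k$-good digraph $D^*$ in which each $y\in Y$ has out-neighbourhood $W(y)\cup\{z(y)\}$ for some vertex $z(y)$.

Let $H_1$ be $H_0$ with all edges inside $Y$ deleted, and let $F=\{yz(y):y\in Y\}$. Every arc of $D^*$ is an orientation of an edge of $H_1+F$. Also $H_0[R]\subseteq H_1$.

The graph $H_1+F$ is $k$-connected. Indeed, delete a set $S$ of fewer than $k$ vertices. The nonempty set $R\setminus S$ lies in one component. The vertex set $X$ of any other component would satisfy $X\subseteq V\setminus R$ and $N_{D^*}(X)\subseteq S$, which is impossible.

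Choose $F'\subseteq F$ minimal such that $H=H_1+F'$ is $k$-connected. Then $F'$ is disjoint from $E(H_1)$. By Lemma~\ref{lem:Y}(ii), $H_1$ has minimum degree at least $k-1$. So every vertex on a cycle of $F'$ would have degree at least $k+1$ in $H$. By (M2), $F'$ is a forest.

Each edge of $F'$ has the form $yz(y)$, and distinct edges come from distinct $y\in Y$. A tree of $F'$ with $p$ edges therefore has at least $p$ vertices in $Y$. So it has at most one vertex outside $Y$. Root the tree at that vertex if it exists, and arbitrarily otherwise.

Let $c_0:V\to\{1,2\}$ be a proper colouring of $H_0$. Give every root, and every vertex not on an edge of $F'$, its colour under $c_0$. The remaining vertices lie in $Y$. Working away from the roots, give each such vertex $y$ a colour in $\{c_0(y),3\}$ that differs from the colour of its parent.

This colouring is proper on $F'$. An edge $uv$ of $H_1$ has an end outside $Y$, say $u$. Then $u$ has colour $c_0(u)$, while $v$ has colour $c_0(v)$ or $3$. So the colouring is proper on $H$. Colour $3$ occurs only in $Y$, and Lemma~\ref{lem:Y}(iii) completes the proof. \qed

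\section{Two colours}\label{sec:two}

We use the framework of merging bipartite pieces from Delcourt and Ferber \cite{DF} and Yuster \cite{Yus}, and an exponential potential adapted from Gutin, Hao and Zhou \cite{GHZ}. In that framework $\log n$ arises twice: when the pieces are coloured at random, and when one descends through small separations. Lemma~\ref{lem:colour} removes the first dependence on $n$, and Proposition~\ref{prop:merge} removes the second.

\subsection{Pieces and links}

Let $k\ge2$, let $m\ge2k$ be a multiple of $8$, and put $Q=16m$. Let $G$ be a $Q$-connected graph with vertex set $V$.

A \emph{piece} is either a single vertex or a set $B$ of at least $m$ vertices such that $G[B]$ has a spanning bipartite $k$-connected subgraph. In the second case we call $B$ \emph{large} and fix such a subgraph $H_B$. For a singleton, $H_B$ is the one-vertex graph. Each $H_B$ has exactly two proper colourings with colours $1,2$. To \emph{colour} a piece means to choose one of them.

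Fix a partition $\cP$ of $V$ into as few pieces as possible. If $|\cP|=1$, then $G$ has the subgraph we want. So assume throughout this section that $|\cP|\ge2$.

For an edge leaving a piece $B$, we call its end in $B$ the \emph{tail} and its other end the \emph{head}. These terms are relative to $B$. A \emph{link at $B$} is a set of edges leaving $B$ that have distinct heads and, if $B$ is large, distinct tails. Thus a link is a matching if $B$ is large and a star otherwise. Put
\[
q(B)=\begin{cases}m&\text{if $B$ is large,}\\ Q&\text{if $B$ is a singleton.}\end{cases}
\]
The next lemma is essentially in \cite{Yus,GHZ}.

\begin{lemma}\label{lem:links}
Let $B\in\cP$.
\begin{enumerate}
\item[(i)] A link at $B$ has at most $2k-2$ heads in any one piece $C\in\cP$.
\item[(ii)] There is a link at $B$ of size $q(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose it has $2k-1$ heads in $C$. Then $C$ is large. We can colour $B$ and $C$ so that $k$ of these edges are bichromatic. Together with $H_B$ and $H_C$, those edges form a bipartite $k$-connected graph. So $B\cup C$ is a piece, contrary to the choice of $\cP$.

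(ii) This is clear for singletons, so let $B$ be large. If $|V\setminus B|<m$, then any other piece is a singleton with at least $15m$ neighbours in $B$, contradicting (i). So both $B$ and $V\setminus B$ have at least $m$ vertices. A set of fewer than $m$ vertices meeting all edges between them would separate $G$. By K\"onig's theorem, there is a matching of size $m$ between them.
\end{proof}

A \emph{link system} is a choice of a link $F_B$ of size $q(B)$ at every $B\in\cP$. Its \emph{degree} is the maximum degree of the graph $F=\bigcup_BF_B$. We will show that there is no link system of degree at most $L$ when the integer $L$ satisfies
\begin{equation}\label{eq:par}
L\ge16m\qquad\text{and}\qquad m\ge100k\ln L.
\end{equation}
We will then construct such a system under either hypothesis of Theorem~\ref{thm:two}.

\subsection{A link system of small degree gives a merger}

\begin{lemma}\label{lem:colour}
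Assume \eqref{eq:par}, and let $(F_B)$ be a link system of degree at most $L$. Then there are a nonempty family $\cA\subseteq\cP$ and a colouring of its pieces with the following property. At each $B\in\cA$ there is a link $F'_B\subseteq F$ of size $q(B)/8$ whose edges are bichromatic and whose heads lie in pieces of $\cA$.
\end{lemma}

\begin{proof}
Put $M=8m(L+1)$. We try to select $q(B)/2$ edges from each $F_B$ so that each piece contains the heads of at most $M$ selected edges.

\medskip\noindent\emph{Case 1: such a selection exists.}
Colour all pieces independently and uniformly at random. Let $\mathcal E_B$ be the event that fewer than $q(B)/8$ of the edges selected from $F_B$ are bichromatic.

Suppose $n_C$ of these selected edges have their heads in $C$. Condition on the colouring of $B$. The numbers of bichromatic selected edges from $B$ to the different pieces $C$ are then independent. Each lies in $[0,n_C]$ and has mean $n_C/2$. We have $\sum_C n_C=q(B)/2$, and Lemma~\ref{lem:links}(i) gives $\sum_Cn_C^2\le kq(B)$. By Hoeffding's inequality,
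\[
\Pr(\mathcal E_B)\le\exp\left(-\frac{2(q(B)/8)^2}{kq(B)}\right)
\le\exp\left(-\frac m{32k}\right)\le L^{-3}.
\]
Each event depends on at most $8m+1$ pieces, and each piece affects at most $M+1$ events. So each event shares a piece with at most $(8m+1)(M+1)\le L^3/3$ events, itself included. Here we used $8m\le L/2$ and $L\ge100$. Since $e\cdot L^{-3}\cdot L^3/3<1$, the local lemma gives a colouring in which no $\mathcal E_B$ occurs. Take $\cA=\cP$.

\medskip\noindent\emph{Case 2: no such selection exists.}
Form a network with a source, a sink, and a left and a right copy of each piece. It has the following arcs:
\begin{itemize}
\item from the source to the left copy of $B$, with capacity $q(B)/2$;
\item from the left copy of $B$ to the right copy of $C$, with capacity the number of heads of $F_B$ in $C$;
\item from each right copy to the sink, with capacity $M$.
\end{itemize}
An integral flow of value $\sum_Bq(B)/2$ would give a selection. So by max-flow min-cut there are $\cG,\cH\subseteq\cP$ with
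\[
M|\cH|<\sum_{B\in\cG}\bigl(q(B)/2-a_B\bigr),
\]
where $a_B$ is the number of heads of $F_B$ outside the pieces of $\cH$. Remove from $\cG$ all pieces whose summand is not positive. Now each $F_B$ with $B\in\cG$ has more than $q(B)/2$ heads in pieces of $\cH$. Also $M|\cH|<8m|\cG|$, so $\cG'=\cG\setminus\cH$ satisfies
\[
|\cG'|>L|\cH|.
\]

Colour the pieces of $\cH$ arbitrarily. Colour each $B\in\cG'$ so that at least $q(B)/4$ of the edges of $F_B$ into pieces of $\cH$ are bichromatic. Let $E^*$ be the set of all these bichromatic edges. Then $|E^*|\ge\sum_{B\in\cG'}q(B)/4$.

Starting from $\cG'\cup\cH$, repeatedly delete a piece $B$, together with its incident edges, if the remaining edges of $E^*$ contain no link of size $q(B)/8$ at $B$. We count the edges removed.
\begin{itemize}
\item Deleting $B\in\cG'$ removes fewer than $q(B)/8$ edges, since they all belong to $F_B$.
\item Deleting a singleton of $\cH$ removes fewer than $2m\le mL/8$ edges.
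\item Deleting a large piece of $\cH$ removes fewer than $mL/8$ edges, by K\"onig's theorem and the degree bound on $F$.
\end{itemize}
The total is at most
\[
\sum_{B\in\cG'}\frac{q(B)}8+\frac{mL}8|\cH|
<\sum_{B\in\cG'}\frac{q(B)}4\le|E^*|.
\]
So some pieces survive. They form the required family $\cA$.
\end{proof}

\begin{proposition}\label{prop:merge}
If \eqref{eq:par} holds, then there is no link system of degree at most $L$.
\end{proposition}

\begin{proof}
Suppose there is one. Take $\cA$, the colouring and the links $F'_B$ from Lemma~\ref{lem:colour}. For $B\in\cB\subseteq\cA$, let $\ell_\cB(B)$ be the number of edges of $F'_B$ whose heads lie outside the pieces of $\cB$. Define
\[
\Psi(\cB)=\sum_{B\in\cB}\Bigl((3/2)^{\ell_\cB(B)/k}-1\Bigr).
\]
Pieces that have lost no edge contribute nothing, so $\Psi(\cA)=0$. Choose an inclusion-minimal nonempty $\cB\subseteq\cA$ with $\Psi(\cB)\le2kL$. For every $B\in\cB$,
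\begin{equation}\label{eq:loss}
\ell_\cB(B)\le k\log_{3/2}(2kL+1)\le k\log_{3/2}(L^2)\le5k\ln L\le m/20.
\end{equation}

Let $J$ be the union, over $B\in\cB$, of $H_B$ and the edges of $F'_B$ with heads in pieces of $\cB$. Then $J$ is bipartite. By \eqref{eq:loss}, each of these links keeps at least $q(B)/8-m/20>0$ edges in $J$. Thus $|\cB|\ge2$. Moreover $|V(J)|\ge m>k$, because a large piece has at least $m$ vertices and a singleton has at least $2m-m/20$ neighbours in $J$.

If $J$ were $k$-connected, then $V(J)$ would be a piece, contrary to the choice of $\cP$. So there is a partition $V(J)=X_1\cup S\cup X_2$ with $|S|<k$, with $X_1,X_2\ne\emptyset$, and with no edge of $J$ between $X_1$ and $X_2$. Let $\cB_i$ be the family of pieces of $\cB$ that meet $X_i$. No piece meets both $X_1$ and $X_2$, since $H_B-S$ is connected for large $B$. Hence $\cB_1$ and $\cB_2$ are disjoint nonempty proper subfamilies of $\cB$.

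Let $B\in\cB_i$, and consider an edge of $F'_B$ whose head lies in a piece of $\cB\setminus\cB_i$. Its tail is in $X_i\cup S$ and its head is in $X_{3-i}\cup S$, so the edge meets $S$. Each vertex of $S$ meets at most one edge of $F'_B$, because this link is either a matching or a star whose centre is in $X_i$. Therefore
\[
\ell_{\cB_i}(B)\le\ell_\cB(B)+k.
\]
Furthermore, $\ell_{\cB_i}(B)=\ell_\cB(B)$ unless $F'_B$ has an edge meeting $S$. At most $kL$ edges of $F$ meet $S$, and each lies in at most two of the links $F'_B$. So at most $2kL$ summands change. A summand $u$ that changes becomes at most $\frac32(u+1)-1=\frac32u+\frac12$. It follows that
\[
\Psi(\cB_1)+\Psi(\cB_2)\le\tfrac32\Psi(\cB)+\tfrac12\cdot2kL\le4kL.
\]
Thus $\Psi(\cB_i)\le2kL$ for some $i$, contradicting the minimality of $\cB$.
\end{proof}

\subsection{Finding a link system of small degree}

\begin{lemma}\label{lem:star}
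If $G$ has no induced $K_{1,r}$, where $r\ge2$, then there is a link system of degree at most $4rQ$.
\end{lemma}

\begin{proof}
Start with any link system, which exists by Lemma~\ref{lem:links}(ii). Regard the edges of each link as directed from tail to head, and call all of them \emph{old}.

Suppose a vertex $w$ is the head of $N>r(2Q+1)$ old edges. These edges belong to distinct links, so their tails are $N$ neighbours of $w$ lying in distinct pieces. The tails contain no independent set of size $r$. By Tur\'an's theorem, they induce a graph of average degree at least $N/(r-1)-1>2Q$. This graph has more than $QN$ edges.

Call an ordered pair $(x,x')$ of these tails \emph{blocked} if $x'$ is a head of the current link at the piece containing $x$. At most $QN$ pairs are blocked. So there are adjacent tails $x\in B$ and $x'\in B'$ such that neither $(x,x')$ nor $(x',x)$ is blocked. Replace $xw$ by $xx'$ in $F_B$, and replace $x'w$ by $x'x$ in $F_{B'}$. Call the two replacements \emph{new}. The result is a link system with fewer old edges.

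Repeat this as long as possible. At the end, each vertex is the tail of at most $Q$ edges and the head of at most $r(2Q+1)$ old edges. New edges come in opposite pairs, so each vertex is the head of at most $Q$ new edges. The degree is at most $r(2Q+1)+2Q\le4rQ$.
\end{proof}

\begin{lemma}\label{lem:tough}
If $G$ is $Q$-tough, then there is a link system of degree at most $6Q^2$.
\end{lemma}

\begin{proof}
For $B\in\cP$, the head sets of the links at $B$ of size at most $q(B)$ are the independent sets of a matroid on $V$, namely a truncated transversal matroid. Let $\rho_B$ be its rank function. Lemma~\ref{lem:links}(ii) gives $\rho_B(V)=q(B)$.

If we can choose bases that use each vertex at most $5Q^2$ times, then we obtain a link system of degree at most $5Q^2+Q$. Otherwise (U) gives $T\subseteq V$ with
\[
\sum_{B\in\cP}\bigl(q(B)-\rho_B(V\setminus T)\bigr)>5Q^2|T|.
\]
Then $T\ne\emptyset$, and more than $5Q|T|$ pieces $B$ satisfy $\rho_B(V\setminus T)<q(B)$.

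For each such $B$ there are a set $S_B$ of fewer than $Q$ vertices and a vertex $v_B\in B\setminus S_B$ such that every edge leaving $B$ meets $S_B\cup T$. For a singleton, let $S_B$ consist of its neighbours outside $T$. For a large piece, K\"onig's theorem gives a cover $S_B$ of the edges between $B$ and $V\setminus(B\cup T)$ with $|S_B|<m\le|B|$.

Discard the at most $|T|$ pieces with $v_B\in T$. More than $4Q|T|$ remain. Join two remaining pieces $B,B'$ if $v_B\in S_{B'}$ or $v_{B'}\in S_B$. This auxiliary graph has average degree at most $2(Q-1)$. By Tur\'an's theorem, it has an independent set $\cI$ with $|\cI|>2|T|\ge2$.

Put $S=T\cup\bigcup_{B\in\cI}S_B$. Then $|S|\le|T|+(Q-1)|\cI|<Q|\cI|$. For each $B\in\cI$ we have $v_B\notin S$, and the component of $G-S$ containing $v_B$ lies inside $B$. So $G-S$ has at least $|\cI|$ components, contradicting $Q$-toughness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

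Put $x=\ln(kr)$ in case (a) and $x=\ln k$ in case (b). Then $x\ge\ln2$. Let $m=8\lceil500kx\rceil$, so that
\[
4000kx\le m\le5000kx\qquad\text{and}\qquad Q=16m\le80000kx.
\]
In case (a), $G$ is $Q$-connected by hypothesis. In case (b), $G$ is $Q$-tough and has more than $Q$ vertices, so it is again $Q$-connected.

Suppose $G$ has no spanning bipartite $k$-connected subgraph. Then $|\cP|\ge2$. In case (a), Lemma~\ref{lem:star} gives a link system of degree at most $L=4rQ$, and
\[
\ln L\le\ln(320000)+x+\ln x\le13+2x\le40x.
\]
In case (b), Lemma~\ref{lem:tough} gives one of degree at most $L=6Q^2$, and
\[
\ln L\le\ln(6\cdot80000^2)+2x+2\ln x\le25+3x\le40x.
\]
In both cases $L\ge16m$ and $m\ge4000kx\ge100k\ln L$. This contradicts Proposition~\ref{prop:merge}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Let $c=1/(3\cdot10^5)$ and $k=\lfloor cK/\ln\Delta\rfloor$. If $k\le1$, take a spanning tree of each component. Otherwise apply Theorem~\ref{thm:two}(a) with $r=\Delta+1$. Since $k\le K\le\Delta$, we have $\ln(kr)\le3\ln\Delta$, and hence $K\ge10^5k\ln(kr)$.
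\end{proof}

\end{document}
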